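# Time analyticity of ancient solutions of the heat equation by one maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. S. Zhang proved that, on a complete manifold with Ricci curvature bounded below, every ancient solution of the heat equation with exponential growth is an entire function of time. We give a proof of about one page that uses only Bochner's formula, the Laplacian comparison theorem and elementary calculus. It needs no mean value inequality, energy estimate or volume comparison. The same argument, rescaled, gives the theorem of Dong and Zhang on solutions with quadratic exponential growth.

## 1. Introduction

Throughout, $(M,g)$ is a complete $n$-dimensional Riemannian manifold with $\mathrm{Ric}\ge -(n-1)K_0$, where $K_0\ge 0$. We fix a point $o\in M$ and write $B(p,r)$ for the closed geodesic ball.

**Theorem 1.** *Let $u$ be a smooth solution of $u_t=\Delta u$ on $M\times(-\infty,0]$ such that*
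$$|u(x,t)|\le A_1e^{A_2(d(x,o)+|t|)} \tag{1}$$
*for some $A_1,A_2>0$. Put $a_j=\partial_t^ju(\cdot,0)$. Then*
$$u(x,t)=\sum_{j=0}^\infty a_j(x)\frac{t^j}{j!}\qquad\text{on } M\times(-\infty,0],$$
*the series has infinite radius of convergence, $\Delta a_j=a_{j+1}$, and*
$$|a_j(x)|\le A_1\Lambda^je^{A_2d(x,o)},\qquad \Lambda=Ce^{2A_2}. \tag{2}$$
*Here $C>1$ depends only on $n$ and $K_0$.*

This is the main theorem of Zhang [Zh], with more precise constants. His bound is $|a_j(x)|\le A_3e^{A_4(j+d(x,o))}$, where $A_3$ also depends on the volume of $B(o,1)$. It follows from (2) with $A_3=A_1$ and $A_4=2A_2+\log C$.

### Previous proofs

Zhang's proof has three ingredients.

1. Two Caccioppoli inequalities, iterated over nested cylinders, bound $\partial_t^ju$ in $L^2$.
2. The parabolic mean value inequality [Li, Theorem 14.7] turns this into a pointwise bound.
3. The Bishop–Gromov theorem controls the volumes that appear.

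Dong and Zhang [DZ] refined this scheme to treat solutions bounded by $A_1e^{A_2d(x,o)^2}$. They obtain a positive radius of convergence, with constants independent of volume. Later extensions, such as [Wu] and [Ze, §2], follow the same scheme. I know of no simpler proof of Theorem 1 in the literature.

The deep step is the mean value inequality, which [Zh] and [DZ] quote. Its standard proofs under a Ricci lower bound require either heat kernel estimates, or a local Sobolev inequality together with Moser iteration.

### What is new

The contribution of this note is a proof that dispenses with all three ingredients. It never leaves the supremum norm and contains no integral. There are two steps.

* The estimate $|u_t|\le C\sup|u|$ on unit cylinders (Lemma 2) is proved from scratch, by examining the maximum of one explicit function.
* This estimate says that $\partial_t$ is a bounded operator on the space of solutions with growth (1). Theorem 1 is then Taylor's formula.

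The only geometric inputs are Bochner's formula and Laplacian comparison. These already underlie ingredient 3 alone, since the Bishop–Gromov theorem is the integrated form of Laplacian comparison.

### Credit for the techniques

The auxiliary function is built by Bernstein's classical method, and the cut locus is handled by a form of Calabi's trick [Ca]. Bernstein's method has been used to prove analyticity in other problems, for example in [Kov] and [Ko2].

Estimates like Lemma 2 are known. One can be deduced from the local Li–Yau inequality [LY]. Another is [Xu, Lemma A.1], which belongs to a two-stage nonlinear approach: one first bounds the gradient, as in [Ko1], and then studies $(C+t|\nabla u|^2)t^2|\Delta u|^2$. We use none of these results. Our proof has one stage and needs only a linear combination of three squares.

## 2. The proof

Write $L=\Delta-\partial_t$ and $K=(n-1)K_0$. We use two textbook facts (see, e.g., [Li]).

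**Bochner's formula.** For smooth $f$,
$$\Delta|\nabla f|^2=2|\nabla^2f|^2+2\langle\nabla f,\nabla\Delta f\rangle+2\,\mathrm{Ric}(\nabla f,\nabla f).$$

**Laplacian comparison.** Let $r=d(m,\cdot)$. Off the cut locus of $m$, the function $r^2$ is smooth and
$$\Delta (r^2)\le 2n+2(n-1)\sqrt{K_0}\,r.$$
This is the usual bound $\Delta r\le (n-1)(r^{-1}+\sqrt{K_0})$, rewritten for $r^2$.

If $Lu=0$, then $Lu_t=0$. The product rule and Bochner's formula therefore give
$$L(u^2)=2|\nabla u|^2,\qquad L|w|^2\ge 2|\nabla w|^2-2K|w|^2\quad\text{for } w=u_t \text{ and for } w=\nabla u. \tag{3}$$
Also $u_t^2=(\Delta u)^2\le n|\nabla^2u|^2$. So $L(u^2)$ controls $|\nabla u|^2$, and the positive term in $L|\nabla u|^2$ controls $u_t^2$. The idea is to let these two terms absorb the errors made by a cutoff.

**Lemma 2.** *There is $C=C(n,K_0)>1$ such that, for every smooth solution of $Lu=0$ on $M\times[s-1,s]$ and every $p\in M$,*
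$$|u_t(p,s)|\le C\sup_{B(p,1)\times[s-1,s]}|u|.$$

*Proof.* By time translation and linearity, assume that $s=0$ and that $|u|\le1$ on $B(p,1)\times[-1,0]$. Set
$$b=4n+1+2(n-1)\sqrt{K_0},\qquad c=2K+4b+256,\qquad \phi(x,t)=1+t-d(p,x)^2 .$$
The set $D=\{t\le0,\ \phi\ge0\}$ is a compact subset of $B(p,1)\times[-1,0]$. Let $(q,\tau)$ be a maximum point on $D$ of
$$F=\tfrac1n\,\phi^4u_t^2+c\,\phi^2|\nabla u|^2+c^2u^2-t .$$
We claim that $\phi(q,\tau)=0$. This gives
$$\tfrac1n\,u_t(p,0)^2\le F(p,0)\le F(q,\tau)\le c^2+1,$$
which is the lemma with $C=\sqrt{n(c^2+1)}$. Suppose instead that $\phi(q,\tau)>0$.

*Making the cutoff smooth.* Let $m$ be the midpoint of a minimizing geodesic from $q$ to $p$, with $m=q$ if $p=q$. Then $m$ is not a cut point of $q$, so $q$ is not a cut point of $m$. Hence
$$\psi(x,t)=1+t-2d(p,m)^2-2d(m,x)^2$$
is smooth near $(q,\tau)$. The triangle inequality gives $\psi\le\phi$, with equality at $(q,\tau)$. Since $d(m,q)\le\frac12$, Laplacian comparison gives
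$$0<\psi\le1,\qquad|\nabla\psi|\le2,\qquad L\psi\ge-b\qquad\text{at }(q,\tau). \tag{4}$$

Let $G$ be $F$ with $\phi$ replaced by $\psi$. Near $(q,\tau)$, for $t\le0$, we have $0<\psi\le\phi$, and so $G\le F\le G(q,\tau)$. Thus $\Delta G\le0$ and $G_t\ge0$ at $(q,\tau)$, whence
$$LG(q,\tau)\le0. \tag{5}$$

*The computation at $(q,\tau)$.* Let $k\in\{2,4\}$ and let $w$ be $u_t$ or $\nabla u$. By (4), we have $L(\psi^k)\ge k\psi^{k-1}L\psi\ge-4b\psi^{k-2}$ and $|\nabla(\psi^k)|\le8\psi^{k-1}$. Hence, by (3),
$$
\begin{aligned}
L(\psi^k|w|^2)&=\psi^kL|w|^2+|w|^2L(\psi^k)+2\langle\nabla(\psi^k),\nabla|w|^2\rangle\\
&\ge2\psi^k|\nabla w|^2-(2K+4b)\psi^{k-2}|w|^2-32\psi^{k-1}|w||\nabla w|\\
&\ge\psi^k|\nabla w|^2-c\,\psi^{k-2}|w|^2 .
\end{aligned}
$$
The last step is $32XY\le X^2+256Y^2$ with $X=\psi|\nabla w|$ and $Y=|w|$. Taking $(k,w)=(4,u_t)$ and $(k,w)=(2,\nabla u)$, we obtain
$$LG\ \ge\ -\tfrac cn\,\psi^2u_t^2+\big(c\,\psi^2|\nabla^2u|^2-c^2|\nabla u|^2\big)+2c^2|\nabla u|^2+1\ \ge\ 1,$$
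because $u_t^2\le n|\nabla^2u|^2$. This contradicts (5). ∎

**Proof of Theorem 1.** On $B(x,1)\times[t-1,t]$, the right side of (1) is at most $e^{2A_2}$ times its value at $(x,t)$. By Lemma 2, $u_t$ therefore satisfies (1) with $\Lambda A_1$ in place of $A_1$. Since $u_t$ is again a smooth ancient solution, induction gives
$$|\partial_t^ju(x,t)|\le A_1\Lambda^je^{A_2(d(x,o)+|t|)}\qquad(j\ge0,\ t\le0).$$
At $t=0$ this is (2), so the series converges for every $t\in\mathbb C$. For $t\le0$, Taylor's formula gives
$$\Big|u(x,t)-\sum_{j<N}a_j(x)\frac{t^j}{j!}\Big|\le A_1e^{A_2(d(x,o)+|t|)}\,\frac{(\Lambda|t|)^N}{N!}\longrightarrow0\qquad(N\to\infty).$$
Finally, $\Delta a_j=a_{j+1}$ is the heat equation for $\partial_t^ju$ at $t=0$. ∎

## 3. The theorem of Dong and Zhang

The proof of Theorem 1 is complete. We add that Lemma 2 also yields [DZ, Theorem 2.1], using the same choice of scale as in that paper.

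**Corollary 3.** *Let $u$ be a smooth solution of the heat equation on $M\times[-2,0]$ with $|u(x,t)|\le A_1e^{A_2d(x,o)^2}$, and let $\Lambda=Ce^{2A_2}$. Then*
$$|\partial_t^ju(x,t)|\le A_1(\Lambda j)^je^{2A_2d(x,o)^2}\qquad(j\ge1,\ -1\le t\le0).$$
*Consequently $u$ is analytic in $t\in[-1,0]$, with radius of convergence at least $1/(e\Lambda)$.*

*Proof.* Fix $j\ge1$. The metric $jg$ satisfies the same Ricci lower bound as $g$. If $v$ solves the heat equation for $g$, then $v(x,t/j)$ solves it for $jg$. So Lemma 2 gives
$$|v_t(x,t)|\le Cj\sup_{B(x,1/\sqrt j)\times[t-1/j,\,t]}|v| .$$
Applying this in turn to $v=\partial_t^{j-1}u,\dots,u_t,u$ yields
$$|\partial_t^ju(x,t)|\le(Cj)^j\sup_{B(x,\sqrt j)\times[t-1,t]}|u|\le(Cj)^jA_1e^{2A_2d(x,o)^2+2A_2j}.$$
Analyticity follows from Taylor's formula and $j^j\le e^jj!$. ∎
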